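# A three-term formula for the Ash–Doud eigenclasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ash and Doud proved that, for $p>3$, the sum of a character and an odd irreducible two-dimensional mod $p$ Galois representation is attached to an eigenclass in $H_3$ of $\Gamma_0(3,N)$ in every predicted weight, provided its conductor $N$ is squarefree. We give a short proof by writing the eigenclass down. It is a cyclic sum of three classical modular symbols, and it is nonzero because two of the three terms cancel at a suitable argument. The proof works for every conductor.

## 1. The theorem

Let $p>3$, let $k=\overline{\mathbb F}_p$, and let $\omega$ be the mod $p$ cyclotomic character. Let
$$\rho=\sigma\oplus\omega^c\psi:G_{\mathbb Q}\to\mathrm{GL}_3(k),$$
where $\sigma$ is two-dimensional, odd and irreducible of Serre conductor $N_1$, and $\psi$ is a character of conductor $d$ prime to $p$. Let $\chi$ be the nebentype of $\sigma$. Then $\rho$ has conductor $N=dN_1$ and nebentype $\epsilon=\psi\chi$. Put $m=pN$. The letter $\ell$ always denotes a prime not dividing $m$.

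Call integers $(a,b)$ *exponents of $\sigma$* if $0<a-b\le p$ and
$$\sigma|_{I_p}\sim\begin{pmatrix}\omega^a&*\\0&\omega^b\end{pmatrix}\qquad\text{or}\qquad\sigma|_{I_p}\sim\omega_2^{a+bp}\oplus(\omega_2')^{a+bp},$$
with $a-b=p$ if $\sigma$ is très ramifié. Here $\omega_2,\omega_2'$ are the fundamental characters of niveau two.

Vectors are rows, and groups act on the right. The group $\Gamma_0(n,N)$ consists of the matrices in $\mathrm{SL}_n(\mathbb Z)$ with first row $\equiv(*,0,\dots,0)\pmod N$. We write $F(\mu_1,\dots,\mu_n)$ for the irreducible $\mathrm{GL}_n$-module over $k$ of highest weight $\mu$. For such a module $V$, a matrix $s$ acts on $V\otimes\epsilon$ by its reduction mod $p$ times $\epsilon(s_{11})$.

The Hecke algebra is generated by the double cosets $T(\ell,j)$ of the matrices $\mathrm{diag}(1,\dots,1,\ell,\dots,\ell)$ with $j$ entries equal to $\ell$. A representation $\rho$ is *attached* to a nonzero eigenvector with eigenvalues $\alpha_j(\ell)$ if, for all $\ell$,
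$$\det(1-\rho(\mathrm{Frob}_\ell)X)=\sum_j(-1)^j\ell^{j(j-1)/2}\alpha_j(\ell)X^j.$$

**Theorem.** *Let $(a,b)$ be exponents of $\sigma$, and suppose that either*

- *(i) $0<c-a\le p$ and $V=F(c-2,a-1,b)$, or*
- *(ii) $0<b-c\le p$ and $V=F(a-2,b-1,c)$.*

*Then $\rho$ is attached to an eigenclass in $H_3(\Gamma_0(3,N),V\otimes\epsilon)$.*

Every choice of exponents, and of the integer $c$ in its class mod $p-1$, is allowed. The theorem is therefore Conjecture 2.4 of [AD] for $p>3$, with all its predicted weights.

### Previous work

The conjecture comes from Ash–Sinnott [AS] and Ash–Doud–Pollack [ADP]. The best previous result I know is the case of squarefree $N$, which is the main theorem of Ash and Doud [AD, Theorem 2.5].

Their proof constructs a spliced sharbly resolution and studies its equivariant spectral sequence. It uses two Hochschild–Serre spectral sequences, a theory of Hecke operators on induced modules, and case-by-case coset calculations. To show that the class survives, it invokes Ash's theorems [A] on the eigenvalues in $H^0$ and $H^1$. Their later higher-rank results [AD2, AD3] also assume squarefree conductor. Boundary classes of level one with polynomial coefficients were treated earlier in [AAC].

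### What is new

The proof below needs none of this machinery. The class is given by formula (4), its eigenvalues come from counting subspaces of $\mathbb F_\ell^3$, and its nonvanishing is the identity (6). Its outside inputs are the standard facts in §2, which [AD] also uses. The hypothesis that $N$ is squarefree disappears, and to my knowledge the remaining cases are new.

Several ingredients have precedents. For prime level and trivial complex coefficients, a three-term lift appears in Ash–Grayson–Green [AGG, Definition 3.15]. The underlying map of Steinberg modules goes back to Reeder [R], and is the projective dual of the map $\partial_2$ in [AD, §7]. The vector $(1,d,0)$ is taken from [AD]. The duality in §5 is that of [AS, Proposition 2.8], used as in [AD].

## 2. Standard facts

Let $R$ be the ring of rational numbers with denominator prime to $m$. For $L\mid N$, let $G_0(n,L)$ be the group of matrices in $\mathrm{GL}_n(R)$ with positive determinant and first row $\equiv(*,0,\dots,0)\pmod L$. In this section write $G=G_0(n,L)$ and $\Gamma=\Gamma_0(n,L)$.

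The double coset $T(\ell,j)$ consists of the integral $s\in G$ with $\mathbb Z^n/\mathbb Z^ns\cong(\mathbb Z/\ell)^j$. Taking the row space mod $\ell$ gives a bijection
$$\Gamma\backslash T(\ell,j)\ \longleftrightarrow\ \{\text{subspaces of }\mathbb F_\ell^n\text{ of codimension }j\}.\tag{1}$$
Indeed, the lattice $\mathbb Z^ns$ determines $\Gamma s$, and $\Gamma$ surjects onto $\mathrm{SL}_n(\mathbb F_\ell)$.

Let $M$ be a finite-dimensional $k[G]$-module. For a function $\Phi:\mathbb P^{n-1}(\mathbb Q)^n\to M$, put
$$(\Phi|s)(v_1,\dots,v_n)=\Phi(v_1s^{-1},\dots,v_ns^{-1})\,s.$$
A double coset $T$ acts on $\Gamma$-invariant functions by $\Phi|T=\sum_{s\in\Gamma\backslash T}\Phi|s$. Call $\Phi$ a *symbol* if it is alternating, vanishes on tuples contained in a hyperplane, and satisfies
$$\sum_{i=0}^n(-1)^i\Phi(v_0,\dots,\widehat{v_i},\dots,v_n)=0.$$
For $n=2$ these are the classical modular symbols.

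**(A) Borel–Serre duality.** *For $n=3$, the Hecke module $H_3(\Gamma,M)$ is isomorphic to the space of $\Gamma$-invariant $M$-valued symbols.*

The symbol relations present the Steinberg module $\mathrm{St}$ (Lee–Szczarba; see [AGM2, §4]). So (A) is the linear dual of the isomorphism $H^3(\Gamma,M^*)\cong H_0(\Gamma,\mathrm{St}\otimes M^*)$. This isomorphism holds because $\Gamma$ has no $p$-torsion [BS; Br, X.3], and it is Hecke equivariant [AGM1, §2].

**(B) Highest weights** [J, II.2.11]. *The sum of the weight spaces of $F(\mu_1,\mu_2,\mu_3)$ whose weights have first coordinate $\mu_1$ is a copy of $F(\mu_2,\mu_3)$. A block matrix $\left(\begin{smallmatrix}t&0\\x&h\end{smallmatrix}\right)$, with $h\in\mathrm{GL}_2$, acts on it as $t^{\mu_1}h$.*

The block $x$ acts trivially because it can only raise the first coordinate of a weight, which is already maximal. For the module $F(1,0,0)$ of row vectors, the subspace is spanned by $(1,0,0)$. This example fixes the order of the entries, which differs from that in [AD, Theorem 5.1].

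**(C) Serre's conjecture, in terms of symbols.** *Let $(a,b)$ be exponents of $\sigma$, and put $W=F(a-1,b)\otimes\chi$ and $\iota=\mathrm{diag}(1,-1)$. For each sign there is a nonzero $\Gamma_0(2,N_1)$-invariant $W$-valued eigensymbol $f$ with $\sigma$ attached and $f|\iota=\pm f$.*

We recall the translation from modular forms. Twisting $W$ by a power of $\det$ twists $\sigma$ by the same power of $\omega$, so we may assume $b=0$. Serre's weight [Se, §2] is then $a+1$, except that it may be $2$ when $a=p$. By Khare–Wintenberger and Kisin [KW, K], $\sigma$ comes from a cuspidal eigenform of Serre's weight and level $N_1$. In the exceptional case, multiply by $E_{p-1}\equiv1\pmod p$ and apply the Deligne–Serre lifting lemma [DS, 6.11]. Thus $\sigma$ always comes from a cuspidal eigenform $g$ of weight $a+1$ and level $N_1$, whose character $\chi_g$ lifts $\chi$.

Identify the cusp $z$ with $(z:1)$, and let $e_1,e_2$ be the standard basis of $\mathbb C^2$. The complex conjugate of
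$$(v,w)\longmapsto\int_v^w g(z)(ze_1+e_2)^{a-1}\,dz$$
is an invariant symbol $f_0$ with values in $\mathrm{Sym}^{a-1}(\mathbb C^2)\otimes\chi_g$ and with the Hecke eigenvalues of $g$. It is antiholomorphic and $f_0|\iota$ is holomorphic, so $f_0\pm f_0|\iota\ne0$ by the Eichler–Shimura theorem [Sh, Ch. 8].

By Manin's continued fraction argument, the degree-zero divisors on $\mathbb P^1(\mathbb Q)$ form a finitely generated $\mathbb Z[\Gamma_0(2,N_1)]$-module. Hence an eigensymbol with these eigenvalues and either sign exists over a number field. It can be scaled to be integral with nonzero reduction at the chosen prime above $p$. This reduction is $f$, since $\mathrm{Sym}^{a-1}(k^2)=F(a-1,0)$ for $a\le p$.

## 3. A nonzero period

Let $\Gamma(m)\subset\mathrm{SL}_2(\mathbb Z)$ be the principal congruence subgroup. The next lemma is the familiar fact that boundary symbols are Eisenstein.

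**Lemma.** *For $f$ as in (C), there are $v\in\mathbb P^1(\mathbb Q)$ and $\gamma\in\Gamma(m)$ with $f(v,v\gamma)\neq0$.*

*Proof.* Suppose not. Then $f(v,w)$ depends only on the $\Gamma(m)$-orbits of $v$ and $w$. Let $\ell\equiv1\pmod m$. By (1), the $\ell+1$ cosets in $T(\ell,1)$ are represented by
$$\begin{pmatrix}1&0\\0&\ell\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}\ell&0\\mi&1\end{pmatrix}\quad(0\le i<\ell).$$
Each such $s$ is the identity mod $m$, so it acts trivially on $W$.

If $v\in\mathbb Z^2$ is primitive, then $vs$ is $1$ or $\ell$ times a primitive vector, and that vector is congruent to $v$ mod $m$. Congruent primitive vectors are $\Gamma(m)$-equivalent [DiS, Lemma 3.8.2]. So $s$ preserves each $\Gamma(m)$-orbit in $\mathbb P^1(\mathbb Q)$, and $f|s=f$.

Thus $f|T(\ell,1)=2f$, and clearly $f|T(\ell,2)=f$. It follows that $\sigma(\mathrm{Frob}_\ell)$ is unipotent. By Chebotarev's theorem, the normal subgroup $G_{\mathbb Q(\zeta_m)}$ acts by unipotent matrices. Its fixed space is therefore nonzero, and by irreducibility it is all of $k^2$. Then $\sigma$ has abelian image, contradicting irreducibility. ∎

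## 4. Proof in case (i)

Put $\eta(t)=\psi(t)t^{c-2}\in k^\times$ for $t\in R^\times$. Choose $f$ as in (C) with $f|\iota=\eta(-1)f$.

### Step 1. The stabilizer of a point

Let $\xi=(1,d,0)$. Conjugating by an element of $\mathrm{SL}_3(\mathbb Z)$ with first row $\xi$, we replace $G_0(3,N)$ and $\Gamma_0(3,N)$ by
$$G=\{s\in\mathrm{GL}_3(R):\ \det s>0,\ \ \xi s\equiv\lambda(s)\xi\ (\mathrm{mod}\ N)\text{ for some }\lambda(s)\in(\mathbb Z/N)^\times\}$$
and $\Gamma=G\cap\mathrm{SL}_3(\mathbb Z)$. The coefficient module becomes $M=V\otimes(\epsilon\circ\lambda)$. Statements (1) and (A) are unaffected.

Let $e=(1:0:0)$, and let $P$ be its stabilizer in $G$. For a block matrix $q=\left(\begin{smallmatrix}t&0\\x&h\end{smallmatrix}\right)\in\mathrm{GL}_3(R)$ of positive determinant, we have $\xi q=(t+dx_1,\,dh_{11},\,dh_{12})$. So $q\in P$ if and only if
$$h_{11}\equiv t+dx_1\quad\text{and}\quad h_{12}\equiv0\pmod{N_1}.\tag{2}$$
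In that case $\lambda(q)$ is congruent to $t$ mod $d$ and to $h_{11}$ mod $N_1$, so $\epsilon(\lambda(q))=\psi(t)\chi(h_{11})$. By (B), we may therefore regard $W$ as a subspace of $M$ on which $q\in P$ acts as $\eta(t)h$.

*Every coset $\Gamma s\subset G$ contains an element of $P$ with $t>0$.* To see this, first make $s$ lower triangular with positive diagonal by integral row operations. Its diagonal entries are units of $R$. Multiply on the left by $\mathrm{diag}(1,\delta)$, with a suitable $\delta\in\Gamma_0(2,N_1)$, to get $(h_{11},h_{12})\equiv(t,0)\pmod{N_1}$. Then add an integer multiple of the first row to the second to get $x_1\equiv0\pmod{N_1}$. The resulting matrix $q$ satisfies (2), and $qs^{-1}\in G\cap\mathrm{SL}_3(\mathbb Z)=\Gamma$.

Taking inverses gives $G=P\Gamma$, and hence $eG=e\Gamma$.

### Step 2. The formula

For $v=(v_1:v_2:v_3)\ne e$, put $\bar v=(v_2:v_3)$. Define $\tilde f(v,w)=f(\bar v,\bar w)\in M$, with value $0$ if $v=e$ or $w=e$. For $q\in P$ we have $\overline{vq}=\bar vh$, so
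$$\tilde f|q=\eta(t)\,\widetilde{f|h}.\tag{3}$$
If $q\in P\cap\Gamma$, then $t=\det h=\pm1$, and our choice of sign gives $\tilde f|q=\tilde f$. Hence there is a unique $\Gamma$-invariant function $\phi:\mathbb P^2(\mathbb Q)^3\to M$ with
$$\phi(e;v,w)=\tilde f(v,w),\qquad\phi(u;v,w)=0\ \text{ for }u\notin e\Gamma.$$
The following properties hold for $u=e$, because $f$ is a symbol, and therefore for all $u$.

- (a) $\phi(u;v,w)$ is alternating in $v,w$, and vanishes if $u,v,w$ lie on a line.
- (b) For $v,w\neq u$, it depends only on the lines $uv$ and $uw$.
- (c) For $v,w,z\ne u$, we have $\phi(u;v,w)+\phi(u;w,z)+\phi(u;z,v)=0$.

Define
$$\boxed{\ \Phi(u,v,w)=\phi(u;v,w)+\phi(v;w,u)+\phi(w;u,v).\ }\tag{4}$$

This function is $\Gamma$-invariant. By (a), it is alternating and vanishes on collinear triples. If two of $v_0,\dots,v_3$ coincide, the four-term symbol relation follows from alternation. If they are distinct, the relation expands into twelve terms, and for each $i$ the three terms with first argument $v_i$ cancel by (c). So $\Phi$ is a symbol.

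### Step 3. The eigenvalues

Fix $\ell$. Let $\beta_j$ be the eigenvalue of $T(\ell,j)$ on $f$, with $\beta_0=1$ and $\beta_{-1}=\beta_3=0$.

The function $\phi|T(\ell,j)$ is $\Gamma$-invariant and vanishes for $u\notin eG=e\Gamma$. So it is determined by its values at $u=e$. By Step 1, we may choose all coset representatives $q$ in $P$ with $t>0$. By (3), these values are then given by $\sum_q\eta(t)\widetilde{f|h}$.

Let $E\subset\mathbb F_\ell^3$ be the subspace of codimension $j$ corresponding to $q$ under (1). Let $\bar E\subset\mathbb F_\ell^2$ be its projection to the last two coordinates. The lattice $\mathbb Z^3q$ meets the first axis in $\mathbb Z(t,0,0)$ and projects onto $\mathbb Z^2h$. Thus the coset $\Gamma_0(2,N_1)h$ corresponds to $\bar E$. There are two cases.

- If $(1,0,0)\in E$, then $t=1$ and $\bar E$ has codimension $j$. Each such $\bar E$ occurs once.
- Otherwise $t=\ell$, the space $\bar E$ has codimension $j-1$, and $E$ is the graph of a linear form on $\bar E$. Each such $\bar E$ occurs $\ell^{3-j}$ times.

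Therefore $\phi|T(\ell,j)=\alpha_j\phi$, where
$$\alpha_j=\beta_j+\ell^{3-j}\eta(\ell)\beta_{j-1}.\tag{5}$$
Permuting arguments commutes with the action of $G$, so also $\Phi|T(\ell,j)=\alpha_j\Phi$. By (5),
$$1-\alpha_1X+\ell\alpha_2X^2-\ell^3\alpha_3X^3=\bigl(1-\ell^2\eta(\ell)X\bigr)\bigl(1-\beta_1X+\ell\beta_2X^2\bigr).$$
Since $\ell^2\eta(\ell)=\ell^c\psi(\ell)$, the right side is $\det(1-\rho(\mathrm{Frob}_\ell)X)$.

### Step 4. Nonvanishing

Identify $\mathbb P^1(\mathbb Q)$ with the line $\{(0:*:*)\}$. Embed $\Gamma(m)$ in $\Gamma$ by $\gamma\mapsto\mathrm{diag}(1,\gamma)$. This subgroup fixes $e$, preserves the line, and acts trivially on $M$.

Take $v$ and $\gamma$ from the Lemma. The points $v\gamma$ and $v\gamma^{-1}$ differ from $v$ and lie on the same line through $v$. Invariance under $\gamma$, then (b), then (a) give
$$\phi(v\gamma;e,v)=\phi(v;e,v\gamma^{-1})=\phi(v;e,v\gamma)=-\phi(v;v\gamma,e).$$
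So the last two terms of (4) cancel at $(e,v,v\gamma)$, leaving
$$\Phi(e,v,v\gamma)=f(v,v\gamma)\neq0.\tag{6}$$

By (A), $\Phi$ is a nonzero eigenclass in $H_3(\Gamma,M)$ with $\rho$ attached. This proves case (i).

## 5. Proof in case (ii)

Put $\rho'=\rho^\vee\otimes\omega^2=\sigma'\oplus\omega^{2-c}\psi^{-1}$. It has conductor $N$ and nebentype $\epsilon^{-1}$. Since $\det\sigma=\omega^{a+b}\chi$, we have $\sigma'\cong\sigma\otimes\omega^{2-a-b}\chi^{-1}$. So $(2-b,2-a)$ are exponents of $\sigma'$. As $(2-c)-(2-b)=b-c$, case (i) attaches $\rho'$ to an eigenclass in $H_3(\Gamma_0(3,N),M')$, where
$$M'=F(-c,1-b,2-a)\otimes\epsilon^{-1}.$$
Write $\alpha_j'$ for its eigenvalues at $\ell$.

Let $D=\mathrm{diag}(N,1,1)$. The involution $\theta(s)=D\,{}^ts^{-1}D^{-1}$ preserves $G_0(3,N)$ and $\Gamma_0(3,N)$, and it satisfies $\theta(s)_{11}\equiv s_{11}^{-1}\pmod N$. Since $D$ is invertible mod $p$ and inverse transpose negates weights, the pullback of $M'$ by $\theta$ is $F(a-2,b-1,c)\otimes\epsilon=V\otimes\epsilon$.

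Moreover, $\theta$ carries the double coset $T(\ell,j)$ to $(\ell I)^{-1}T(\ell,3-j)$. Transport by $\theta$ therefore gives an eigenclass in $H_3(\Gamma_0(3,N),V\otimes\epsilon)$ with eigenvalues $\alpha_j=\alpha'_{3-j}/\alpha'_3$.

Let $A=\rho'(\mathrm{Frob}_\ell)$, so that $\operatorname{tr}\wedge^jA=\ell^{j(j-1)/2}\alpha_j'$. Then
$$\operatorname{tr}\wedge^j\rho(\mathrm{Frob}_\ell)=\operatorname{tr}\wedge^j(\ell^2A^{-1})=\ell^{2j}\,\frac{\operatorname{tr}\wedge^{3-j}A}{\det A}=\ell^{j(j-1)/2}\alpha_j.$$
So $\rho$ is attached to this class, and the theorem is proved. ∎
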